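\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{claim}{Claim}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\UCT}{\mathsf{UCT}}
\newcommand{\BRI}{\mathsf{BRI}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}

\title{The uniform continuity theorem is not a fan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

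\begin{abstract}
In this article, we show that the uniform continuity theorem $\UCT$ for real functions on $[0,1]$ is not equivalent to the fan theorem for any class of bars defined by a formula with witnesses.
This covers all $\Sigma^1_1$ definitions of bars, and uniformity of the bar may be replaced by any conclusion of the same logical form.
The same is true of the Riemann integrability of bounded pointwise continuous functions.
Indeed, one sheaf model of $\mathsf{IZF}$ with dependent choice and Markov's principle validates every such fan principle that follows from $\UCT$, but does not validate the integrability statement.
For this notion of a fan theorem, we thus obtain negative answers to a problem recorded by Fujiwara and Kawai and to a question of Diener.
\end{abstract}

\maketitle

\section{Introduction}

In this article, we use {\em sets with witnesses} to determine whether the uniform continuity theorem can be expressed as a fan theorem.
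In constructive reverse mathematics, a compactness theorem of analysis is usually classified by finding the class of bars to which it corresponds.

\begin{definition}[cf.~\cite{LuDi}]
A set $B\subseteq 2^{<\om}$ is a {\em bar} if $\forall\alpha\in 2^\om\,\exists n\;\alpha\upto n\in B$.
It is {\em uniform} if $\exists N\,\forall\alpha\in 2^\om\,\exists n\leq N\;\alpha\upto n\in B$.
The {\em fan theorem} for a class $\Gamma$ states that every bar in $\Gamma$ is uniform.
\end{definition}

For instance, the fan theorem for decidable bars is equivalent to the statement that positive uniformly continuous functions on $[0,1]$ have positive infima \cite{JuRi}.
The one for $c$-bars is equivalent to the uniform continuity of all pointwise continuous maps $2^\om\to\om$ \cite{Ber}.
The one for monotone $\Pi^0_1$ bars also has analytic equivalents \cite{DiLo,Kaw}.
Lubarsky and Diener \cite{LuDi} separated the fan theorems for decidable, $c$-, $\Pi^0_1$ and arbitrary bars over $\mathsf{IZF}$.
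However, two basic statements have not been fitted into this scheme:
\begin{itemize}
\item $\UCT$: Every pointwise continuous $F\colon[0,1]\to\R$ is uniformly continuous.
\item $\BRI$: Every bounded pointwise continuous $F\colon[0,1]\to\R$ is Riemann integrable.
\end{itemize}

The principle $\UCT$ implies $\BRI$, and it lies between the fan theorems for $c$-bars and for monotone $\Pi^0_1$ bars.
Many analytic equivalents of $\UCT$ are known \cite{BrDi,Die}.
Fujiwara and Kawai \cite[Introduction]{FuKa} point out that no fan-theoretic characterization of it has been found, and they give one for the restricted statement in which $F$ has a continuous modulus.
Diener \cite[Section 3.5, Question 7]{Die} asks whether some version of the fan theorem is equivalent to $\BRI$.

Separating these statements from particular fan theorems cannot settle the two problems, since another class of bars could always be proposed.
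We therefore treat all candidates at once.
Call a formula {\em witnessed} if it is of the form $\exists w\in\om^\om\,R$, where $R$ contains neither $\exists$ nor $\lor$.
A {\em witnessed fan principle} is a sentence
\[\forall x\in\om^\om\;\big[\,\{u:B(x,u)\}\mbox{ is a bar}\;\to\;C(x)\,\big],\]
where $B$ and $C$ are witnessed.
The fan theorem for any $\Sigma^1_1$ definition of bars has this form, and so do the measure-theoretic variants.
Our base theory $\T$ is $\mathsf{IZF}$ together with dependent choice and Markov's principle.

\begin{theorem}\label{thm:main}
Let $\mathcal{F}$ be the set of all witnessed fan principles provable in $\T+\UCT$.
Then $\T+\mathcal{F}$ does not prove $\BRI$.

Consequently, if $\T$ proves $\UCT\to\Phi$ and $\Phi\to\BRI$, then $\Phi$ is not equivalent over $\T$ to any set of witnessed fan principles.
In particular, this applies to $\UCT$ and to $\BRI$.
\end{theorem}

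Of course, no such equivalence can then hold over a subtheory of $\T$.
The two problems are posed informally, and our answer refers to the above reading of ``fan theorem.''
Some restriction of this kind is unavoidable: the theorem fails if we allow a sequence of $\Pi^0_1$ bars in the hypothesis, or a universal function quantifier in front of a witnessed formula in the definition of the bar (Proposition \ref{prop:sequence}).

Our method comes from Kihara's theory of many-one reducibility with realizability \cite{Kih}.
There a definable set is handled together with its witnesses, and a reduction is a pullback that carries the witnesses along.
His proof that boundedness of sequences lacks the unique witness property exploits the freedom to change a witness without affecting what a continuous map sees.
We apply both ideas to the hypothesis ``$B$ is a bar.''
This hypothesis has a universal instance, whose points carry {\em sets} of witnesses.
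A continuous real function on it does not notice when witnesses are discarded, and by compactness finitely many witnesses are always enough.
Hence whatever $\UCT$ can extract from one bar is locally determined by discrete data.
We then build a model in which all information of this kind is available, but the integral of a continuous function is not.

Let us also record the other sources of the proof.
Sites of topological spaces are a standard tool in intuitionistic analysis \cite{HoMo}, and the closure of covers under countable limits is the device behind replete toposes \cite{BhSc}.
The compactness argument in Proposition \ref{prop:uct} goes back to Fourman and Hyland \cite{FoHy}.
Lemma \ref{lem:ekeland} is Erd\H{o}s's argument that clopen sets of rational points in Hilbert space are unbounded \cite{Erd}, in the form of Ekeland's variational principle \cite{Eke}.
Schr\"oder \cite{Sch} used a related phenomenon to distinguish real-valued from integer-valued functions on the Kleene--Kreisel functionals.

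\section{Preliminaries}

\subsection{Witnessed formula}

The language of analysis has variables for elements of $\om$ and $\om^\om$, and symbols for primitive recursive functionals.
Finite strings and rationals are coded by natural numbers, and the sets of these objects carry the discrete topology.

\begin{definition}
A formula of analysis is {\em negative} if it is built from equations between numerical terms by $\land$, $\to$, and universal quantifiers of both sorts.
Here $\neg A$ means $A\to 0=1$.
A formula is {\em witnessed} if it is of the form $\exists w\in\om^\om\,R$ with $R$ negative.
Any $w$ satisfying $R$ is called a {\em witness}.
\end{definition}

This is the syntactic counterpart of a witnessed subset in \cite{Kih}.
We identify formulas which are equivalent in $\T$.

\begin{obs}\label{obs:closure}
Witnessed formulas are closed under $\land$, $\lor$, $\neg$, number quantifiers, and existential function quantifiers.
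\end{obs}

\begin{proof}
For $\land$ and $\exists$, use pairing.
For $\lor$, add to the witness a bit $i$, and use the formula $(i=0\to R_0)\land(i\not=0\to R_1)$.
For $\forall n$, use countable choice.
Finally, $\neg\exists wR$ is equivalent to $\forall w\neg R$.
\end{proof}

\begin{definition}
A {\em witnessed fan principle} is a sentence of the form
\begin{equation}\label{eq:principle}
\forall x\in\om^\om\;\big[\,\forall\alpha\in 2^\om\,\exists n\,\exists w\;R(x,\alpha\upto n,w)\;\to\;\exists v\;S(x,v)\,\big],
\end{equation}
where $R$ and $S$ are negative and have only the displayed free variables.
\end{definition}

\begin{example}
If $B(x,u)$ is witnessed, then by Observation \ref{obs:closure} so is its uniformity, namely $\exists N\,\forall u\in 2^N\,\exists n\leq N\;B(x,u\upto n)$.
Thus the fan theorem for the sets $\{u:B(x,u)\}$ is a witnessed fan principle.
The formulas $x(u)=0$, $\forall u'\;x(uu')=0$ and $\forall k\;x(u,k)=0$ give the decidable, $c$- and $\Pi^0_1$ fan theorems.
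Every quantifier-pattern in the sense of \cite{Kih2} gives a further example.
\end{example}

\begin{example}
A witnessed side condition on $x$, such as the monotonicity of a $\Pi^0_1$ bar, can be conjoined to $B$.
The conclusion can also be weakened, say to ``for every $k$ there is $N$ such that all but at most $2^{N-k}$ strings of length $N$ have a prefix in $B$.''
In this way we obtain weak weak K\"onig's lemma and its versions for other classes of bars.
\end{example}

\subsection{Real function}

In this subsection we argue in $\T$.

\begin{notation}
Put $D=\Q\cap[0,1]=\{q_0,q_1,\dots\}$.
A {\em name} is a sequence $r\in D^\om$ with $|r_n-r_k|\leq 2^{-n}$ for all $k\geq n$.
Every $t\in[0,1]$ is the limit of a name.
Put
\[I_n(r)=[r_n-2^{1-n},r_n+2^{1-n}]\cap[0,1].\]
This interval has length at most $2^{2-n}$, and contains all points of $[0,1]$ within $2^{-n}$ of the limit of $r$.
\end{notation}

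\begin{obs}\label{obs:extension}~
\begin{enumerate}
\item Let $(a_q)_{q\in D}$ be reals such that, for every name $r$ and $\ep>0$, there is $n$ with $|a_q-a_{q'}|\leq\ep$ for all $q,q'\in D\cap I_n(r)$.
Then $q\mapsto a_q$ extends to a pointwise continuous function on $[0,1]$.
\item A pointwise continuous function on $[0,1]$ which is uniformly continuous on $D$ is uniformly continuous.
\end{enumerate}
\end{obs}

\begin{proof}
(1) For a name $r$ of $t$, put $F(t)=\lim_ka_{r_k}$.
If $r'$ is a name of $t'$ and $|t-t'|<2^{-n}$, then $r'_k\in I_n(r)$ for all large $k$.
This shows that the limit exists, does not depend on the name, and is continuous in $t$.
(2) Approximate two given points by elements of $D$.
\end{proof}

Let us see why the notion of a fan principle has to be restricted.
Put $K_{\emptyset}=[0,1]$, and let $K_{u0}$ and $K_{u1}$ be the left and the right two-thirds of the closed interval $K_u$.
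Given reals $(a_q)_{q\in D}$, consider the monotone $\Pi^0_1$ sets
\[B_k=\{u:(\forall q,q'\in D\cap K_u)\;|a_q-a_{q'}|\leq 2^{-k}\}.\]

\begin{prop}\label{prop:sequence}
$\UCT$ is equivalent to the following statement:
For any reals $(a_q)_{q\in D}$, if every $B_k$ is a bar, then every $B_k$ is uniform.
\end{prop}

\begin{proof}
Assume $\UCT$, and let every $B_k$ be a bar.
The two halves of each subdivision overlap in an interval, so for $t\in[0,1]$ dependent choice gives $\alpha$ such that every $K_{\alpha\upto n}$ is a neighborhood of $t$ in $[0,1]$.
Hence Observation \ref{obs:extension} (1) applies, and the extension is uniformly continuous.
As $K_u$ has length $(2/3)^{|u|}$, every $B_k$ is uniform.

Conversely, let $F$ be pointwise continuous, and put $a_q=F(q)$.
Continuity at the common point of the intervals $K_{\alpha\upto n}$ shows that every $B_k$ is a bar, so $B_k$ contains all strings of some length $N$.
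By induction on the length, any $q,q'\in D$ with $|q-q'|\leq 3^{-N}$ lie in a common $K_u$ with $|u|=N$.
Now apply Observation \ref{obs:extension} (2).
\end{proof}

If the clause ``every $B_k$ is a bar'' is written into the definition of the bar, then $\UCT$ becomes a fan theorem for a trivial reason.
This clause is a $\Sigma^0_2$ formula preceded by $\forall k\forall\alpha$.

\subsection{Sheaf model}

From now on we argue in $\mathsf{ZFC}$.
By a {\em space} we mean a second countable topological space of cardinality at most $2^{2^{\aleph_0}}$.
No separation axiom is assumed.
For a space $X$, the spaces over $X$ and the continuous maps over $X$ form an essentially small category with countable limits and countable sums.
Following \cite{Kih}, the {\em witnessed union} of open sets $U_n\subseteq Y$ is the space
\[\biguplus_nU_n=\{(y,n):y\in U_n\}\subseteq Y\times\om,\]
with its projection to $Y$.

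Open surjections are stable under pullback.
Moreover, if $\cdots\to Y_1\to Y_0$ are open surjections, then so is the projection $\varprojlim_kY_k\to Y_0$.
This is because the limit maps onto every $Y_k$, and the preimages of the open subsets of the $Y_k$ form a base for it.

\begin{definition}
A {\em cover system} on $X$ is a class $\J$ of open surjections between spaces over $X$, called {\em covers}, which contains the isomorphisms and satisfies the following:
\begin{enumerate}
\item[(J1)] A pullback of a cover is a cover.
\item[(J2)] Covers are closed under composition, and if $\cdots\to Y_1\to Y_0$ are covers, then so is $\varprojlim_kY_k\to Y_0$.
\item[(J3)] If $(Y_k)$ is a countable clopen partition of $Y$ and $p_k\colon T_k\to Y_k$ are covers, then there is a cover of $Y$ whose restriction over each $Y_k$ factors through $p_k$.
\end{enumerate}
\end{definition}

Declare a sieve on $Y$ to be covering if there are a cover $p\colon T\to Y$ and a countable partition of $T$ into nonempty clopen sets such that the restriction of $p$ to each of them is in the sieve.
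This is a Grothendieck topology: stability follows from (J1), and transitivity from (J3) and (J2).
We write $\mathrm{Sh}(X,\J)$ for the topos of sheaves, and $Y\Vdash A$ for Kripke--Joyal forcing \cite[Chapter VI]{MaMo}.
A sentence is {\em valid} if it is forced by $X$.

We use the known fact that every Grothendieck topos carries a sound interpretation of $\mathsf{IZF}$ \cite{Fou}.
In this interpretation a set at stage $Y$ gives an object of the slice over $Y$, and statements about numbers, sequences, reals and real functions have their usual Kripke--Joyal meaning.

\begin{lemma}\label{lem:forcing}
The following hold in $\mathrm{Sh}(X,\J)$.
\begin{enumerate}
\item The sections of the internal $\om$, $\om^\om$ and $2^\om$ over $Y$ are the continuous maps from $Y$ to $\om$, $\om^\om$ and $2^\om$, respectively.
\item $Y\Vdash\exists a\,A(a)$ iff $T\Vdash A(a)$ for some cover $T\to Y$ and some section $a$ over $T$.
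\item $Y$ forces a negative formula iff the formula is true at every point of $Y$.
\item If $A$ is negative and $Y\Vdash\exists n\,A(n)$, then every $y\in Y$ has an open neighborhood $V$ and a number $n$ such that $A(n)$ is true throughout $V$.
\item All axioms of $\T$ are valid.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For any topological space $M$, the continuous $M$-valued maps form a sheaf.
Indeed, a covering sieve contains every map from a one-point space, so a matching family is induced by a unique function $s\colon Y\to M$.
For a cover $p$ as in the definition of a covering sieve, $s\circ p$ is continuous on each piece, and hence continuous.
As $p$ is a quotient map, $s$ is continuous.
Now a continuous map into $\om$ is constant on the pieces of a clopen partition, and the empty sieve covers exactly the empty space.
So for $M=\om$ this sheaf is the sheafification of the constant presheaf $\om$, which is the natural numbers object.
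The internal $\om^\om$ and $2^\om$ are the corresponding countable powers.

(2) Sections on the pieces of a clopen partition of $T$ glue to a section over $T$.

(3) Terms are evaluated pointwise, so the claim holds for equations.
It is preserved by $\land$, $\to$ and $\forall$.
For the direction from forcing to truth, restrict to one-point spaces; the other direction is immediate from the induction hypothesis.

(4) Take a cover $p\colon T\to Y$ and a continuous $n\colon T\to\om$ as in (2).
Let $V$ be the image under $p$ of a fiber of $n$ which meets $p^{-1}\{y\}$.

(5) If $Y\Vdash\neg\forall n\;a(n)\not=0$, then by (3) the sequence $a$ has a zero at every point of $Y$.
The position of the least zero is continuous, which proves Markov's principle.
For dependent choice, suppose that $Y\Vdash\forall a\in A\,\exists b\in A\;Q(a,b)$, and let $a_0$ be a section of $A$ over $Y_0=Y$.
By (2), we find covers $Y_{k+1}\to Y_k$ and sections $a_{k+1}$ over $Y_{k+1}$ with $Y_{k+1}\Vdash Q(a_k,a_{k+1})$.
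The restrictions of the $a_k$ to $\varprojlim_kY_k$ form a section of $A^\om$, and this limit covers $Y$ by (J2).
\end{proof}

\section{The structure of witnesses for a bar}

Throughout this section, fix a negative formula $R(x,u,w)$.
We construct a model of $\UCT$ which contains a universal bar of the form $\{u:\exists w\,R(x,u,w)\}$.

\subsection{Universal bar}

\begin{definition}
Let $X_R$ be the set of all pairs $(x,c)$, where $x\in\om^\om$ and $c\subseteq 2^{<\om}\times\om^\om$, such that:
\begin{itemize}
\item $R(x,u,w)$ is true for every $(u,w)\in c$.
\item For every $\alpha\in 2^\om$ there is $(u,w)\in c$ with $u\prec\alpha$.
\end{itemize}
The topology of $X_R$ is generated by the preimages of open sets under $(x,c)\mapsto x$, together with the sets
\[\langle u,\sigma\rangle=\{(x,c):(\exists w\succ\sigma)\;(u,w)\in c\}\qquad(u\in 2^{<\om},\ \sigma\in\om^{<\om}).\]
\end{definition}

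Note that if $c'\subseteq c$, then every open set containing $(x,c')$ also contains $(x,c)$.
For a point $z$ of a space over $X_R$, we denote its image in $X_R$ by $(x_z,c_z)$.
Put $L=\om\times 2^{<\om}\times\om^\om$.

\begin{definition}
Let $W$ be a space over $X_R$.
Let $\alpha\colon W\to 2^\om$ be continuous, and let $\varphi_n\colon W\to[0,\infty)$ for $n\in\om$ be continuous functions without a common zero.
The {\em step} over $W$ with these data is
\[W^+=\{(z,n,u,w):\varphi_n(z)>0,\ u\prec\alpha(z),\ (u,w)\in c_z\}\subseteq W\times L.\]
A {\em tower} over $W$ is a sequence of spaces $W_\xi\subseteq W\times L^\xi$ for $\xi\leq\lambda$, where $\lambda$ is a countable ordinal, such that $W_0=W$, each $W_{\xi+1}$ is a step over $W_\xi$, and inverse limits are taken at limit stages.
Let $\J_R$ be the class of maps isomorphic over $W$ to the projection $W_\lambda\to W$ of a tower.
\end{definition}

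\begin{obs}
$\J_R$ is a cover system on $X_R$.
\end{obs}

\begin{proof}
The projection $W^+\to W$ is clearly surjective.
It sends the basic open set specified by $z\in V$, by $n$ and $u$, and by $w\succ\sigma$ onto the set of all $z\in V$ such that $\varphi_n(z)>0$, $u\prec\alpha(z)$ and $(x_z,c_z)\in\langle u,\sigma\rangle$.
So it is open.
Since countable limit ordinals have cofinality $\om$, induction shows that all projections in a tower are open surjections.
For (J1), pull back the data of each step.
For (J2), concatenate towers.
For (J3), extend the given towers to a common length by steps with constant data, and take their disjoint union.
\end{proof}

Put $\E_R=\mathrm{Sh}(X_R,\J_R)$.
The first coordinate of $X_R$ is a global section $x$ of $\om^\om$.

\begin{obs}\label{obs:universal}
In $\E_R$, we have $X_R\Vdash\forall\alpha\in 2^\om\,\exists n\,\exists w\;R(x,\alpha\upto n,w)$.
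\end{obs}

\begin{proof}
Given a continuous $\alpha\colon W\to 2^\om$, take the step with data $\alpha$ and $\varphi_n=1$.
On this step, $|u|$ and $w$ are the required sections by Lemma \ref{lem:forcing} (3).
\end{proof}

The next lemma says that a tower does not notice witnesses which it has not used.

\begin{lemma}[Discarding Lemma]\label{lem:discard}
Let $(W_\xi)$ be a tower over $X_R$, and let $(x,c,\ell)\in W_\xi$, where $\ell=(n_\eta,u_\eta,w_\eta)_{\eta<\xi}$.
Assume that $(x,c')\in X_R$, that $c'\subseteq c$, and that $(u_\eta,w_\eta)\in c'$ for all $\eta<\xi$.
Then $(x,c',\ell)\in W_\xi$, and every continuous map from $W_\xi$ to a Hausdorff space has the same value at $(x,c',\ell)$ and $(x,c,\ell)$.
\end{lemma}

\begin{proof}
If both points are in $W_\xi$, then every neighborhood of the first contains the second, so the last assertion follows.
We prove membership by induction on $\xi$.
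The initial and limit stages are trivial.
For $\xi=\eta+1$, the induction hypothesis shows that the data $\alpha$ and $\varphi_n$ of the step have the same values at $(x,c',\ell\upto\eta)$ and $(x,c,\ell\upto\eta)$.
As $(u_\eta,w_\eta)\in c'$, all three conditions in the definition of the step are preserved.
\end{proof}

\subsection{Uniform continuity}

\begin{prop}\label{prop:uct}
$\UCT$ is valid in $\E_R$.
\end{prop}

\begin{proof}
Suppose that $W$ forces $F\colon[0,1]\to\R$ to be pointwise continuous.
By internal countable choice, after passing to a cover, we have a continuous $a\colon W\to\Q^{D\times\om}$ such that $W\Vdash|a(q,k)-F(q)|\leq 2^{-k}$ for all $q$ and $k$.
At every $z\in W$ we then have $|a_z(q,k)-a_z(q,l)|\leq 2^{-k}+2^{-l}$.
Hence $F_z(q)=\lim_ka_z(q,k)$ exists, and it is continuous in $z$ for each $q\in D$.
For rational $\ep>0$, the inequality $|F(q)-F(q')|\leq\ep$ is internally equivalent to the negative formula
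\[\forall k\;\;|a(q,k)-a(q',k)|\leq\ep+2^{1-k},\]
which at a point $z$ says that $|F_z(q)-F_z(q')|\leq\ep$.

Let $z\in W$ and $\ep$ be given.
For $t\in[0,1]$, choose a name $r$ of $t$, and regard it as a constant section.
Then $W$ forces that, for some $n$, the above inequality holds for all $q,q'\in D\cap I_n(r)$.
By Lemma \ref{lem:forcing} (4), there are a neighborhood of $z$ and a neighborhood of $t$ such that $|F_{z'}(q)-F_{z'}(q')|\leq\ep$ for all $z'$ in the former and all rational $q,q'$ in the latter.
By compactness of $[0,1]$, we obtain a neighborhood $V$ of $z$ and $\delta>0$ such that
\[z'\in V\ \mbox{ and }\ |q-q'|\leq\delta\implies|F_{z'}(q)-F_{z'}(q')|\leq\ep.\]
In particular, $F_z$ is uniformly continuous on $D$.
Shrink $V$ so that $|F_{z'}(q)-F_z(q)|\leq\ep$ for all $q$ in a finite $\delta$-net of $D$.
Then $\sup_q|F_{z'}(q)-F_z(q)|\leq 3\ep$ for all $z'\in V$.
Thus $z\mapsto F_z$ is continuous in the supremum norm.

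It follows that $m_n(z)=\sup\{|F_z(q)-F_z(q')|:|q-q'|\leq 2^{-n}\}$ is continuous in $z$, and tends to $0$ as $n\to\infty$.
For rational $\ep>0$, take a step with $\varphi_n=\max\{0,\ep-m_n\}$.
Its coordinate $n$ is forced to be a modulus of uniform continuity of $F$ on $D$ for $\ep$.
As sections of $\Q$ are locally constant, $W$ forces that $F$ is uniformly continuous on $D$.
Observation \ref{obs:extension} (2) completes the proof.
\end{proof}

\section{The structure of covers}

We now construct the second model, which does not depend on $R$.
Its base space is
\[X_0=\{f\in C[0,1]:f(D)\subseteq\Q\}.\]
For $f\not=f'$, put $d(f,f')=\|f-f'\|+2^{-i}$, where $\|\cdot\|$ is the supremum norm and $i$ is least with $f(q_i)\not=f'(q_i)$.
Then $X_0$ is a complete separable metric space, and the restriction map $X_0\to\Q^D$ is continuous.

For a point $y$ lying over $X_0$, we write $f_y$ for its image in $X_0$, and put $\mu(y)=\int_0^1f_y$.
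Our covers will preserve the possibility of increasing $\mu$ by small moves.

\subsection{Probe}

An {\em obstacle} is a finite union $J$ of closed subintervals of $[0,1]$ with rational endpoints.
We allow degenerate intervals and the empty union, and write $|J|$ for the measure of $J$.
Let $(Z,d)$ be a metric space with a continuous map to $X_0$ such that $\|f_z-f_{z'}\|\leq d(z,z')$.
For $s>0$, define
\[z\preceq_{J,s}z'\iff f_z=f_{z'}\mbox{ on }J,\ \mbox{ and }\ \mu(z')-\mu(z)\geq s\cdot d(z,z').\]
This is a closed partial order on $Z$.

\begin{definition}
For a real $\theta$, such a metric space $Z$ is a {\em $\theta$-probe} if every $z\in Z$ satisfies the following:
\begin{enumerate}
\item Some closed ball of positive radius around $z$ is complete.
\item For any obstacle $J$ and $0<s<\theta-|J|$, there are points $z'\not=z$ arbitrarily close to $z$ with $z\preceq_{J,s}z'$.
\end{enumerate}
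\end{definition}

An open subset of a $\theta$-probe is again a $\theta$-probe.

\begin{example}\label{exa:base}
$X_0$ is a complete $1$-probe.
To see this, let $f$, $J$ and $0<s<1-|J|$ be given, and let $\rho>0$ be a small rational.
For $k,M\in\om$, put
\[b(t)=\min\{1,\;M\cdot\mathrm{dist}(t,J\cup\{q_0,\dots,q_k\})\}.\]
Then $f'=f+\rho b$ is in $X_0$, agrees with $f$ on $J$, and satisfies $d(f,f')\leq\rho+2^{-k}$.
Since $\int_0^1b\to 1-|J|$ as $M\to\infty$, we can choose first $k$ and then $M$ so large that $2^{-k}\leq\rho$ and $\rho\int_0^1b\geq s(\rho+2^{-k})$.
\end{example}

\begin{lemma}\label{lem:ekeland}
Let $Z$ be a $\theta$-probe and $0<s<\theta-|J|$.
Assume that the closed ball of radius $\rho>0$ around $z\in Z$ is complete.
Then every clopen set $C\ni z$ contains a point $z'$ with $z\preceq_{J,s}z'$ and $d(z,z')=\rho$.
\end{lemma}

\begin{proof}
Write $\preceq$ for $\preceq_{J,s}$.
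Let $K$ be the intersection of $C$ with the ball.
Then $K$ is complete, and $\mu$ is continuous and bounded on $K$.
Starting with $z_0=z$, choose $z_{k+1}\in K$ such that $z_k\preceq z_{k+1}$ and
\[\mu(z_{k+1})\geq\sup\{\mu(y):z_k\preceq y\in K\}-2^{-k}.\]
As $s\cdot d(z_k,z_{k+1})\leq\mu(z_{k+1})-\mu(z_k)$, the sequence converges to some $z'\in K$, and $z_k\preceq z'$ for all $k$.
If $z'\preceq y\in K$, then $\mu(y)\leq\mu(z_{k+1})+2^{-k}$ for all $k$.
So $\mu(y)\leq\mu(z')$, and hence $y=z'$.
Thus $z'$ is maximal in $K$.
If $d(z,z')<\rho$, then $K$ is a neighborhood of $z'$, which contradicts the definition of a probe.
\end{proof}

\begin{definition}
An {\em $\ep$-refinement} of a $\theta$-probe $(Z,d)$ is a $(\theta-\ep)$-probe $(Z',d')$ together with a surjection $\pi\colon Z'\to Z$ over $X_0$ such that:
\begin{enumerate}
\item $d'(z,z')=d(\pi z,\pi z')+e(z,z')$ for a pseudometric $e$ on $Z'$ bounded by $\ep$.
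\item A Cauchy sequence in $Z'$ converges whenever its image in $Z$ converges.
\end{enumerate}
\end{definition}

By (1) and (2), if the closed ball of radius $\rho$ around $\pi z$ is complete, then so is the closed ball of radius $\rho$ around $z$.
So condition (1) in the definition of a probe is automatic for $Z'$, and $Z'$ is complete whenever $Z$ is.

\begin{lemma}\label{lem:limit}
Let $Z_0$ be a $\theta$-probe, and let $Z_{k+1}\to Z_k$ be an $\ep_k$-refinement for each $k$, where $\sum_k\ep_k\leq\ep$.
Then $Z_\infty=\varprojlim_kZ_k$, with the metric $d_\infty=\sup_kd_k$, is an $\ep$-refinement of $Z_0$.
\end{lemma}

\begin{proof}
Here $d_k$ is the metric of $Z_k$, read on $Z_\infty$ through the projection.
All projections are surjective.
We have $d_\infty=d_0+\sum_ke_k$, where $e_k$ is the pseudometric of the $k$th refinement.
Hence $d_k\leq d_\infty\leq d_k+\tau_k$ for $\tau_k=\sum_{j\geq k}\ep_j$.
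If a Cauchy sequence in $Z_\infty$ has a convergent image in $Z_0$, then by induction it has one in every $Z_k$.
These limits form a point of $Z_\infty$, to which the sequence converges since $\tau_k\to 0$.

Now let $z=(z_k)\in Z_\infty$ and $0<s<s'<\theta-\ep-|J|$.
Let $\rho>0$ be any number so small that the closed ball of radius $\rho$ around $z_0$ is complete.
The same is then true around every $z_k$.
Choose $k$ with $\tau_k\leq\rho\cdot\min\{1,s'/s-1\}$.
Lemma \ref{lem:ekeland} gives $z'_k\in Z_k$ with $z_k\preceq_{J,s'}z'_k$ and $d_k(z_k,z'_k)=\rho$.
Take any $z'\in Z_\infty$ over $z'_k$.
Then $\rho\leq d_\infty(z,z')\leq 2\rho$, and
\[\mu(z')-\mu(z)\geq s'\rho\geq s(\rho+\tau_k)\geq s\cdot d_\infty(z,z').\]
Hence $z\preceq_{J,s}z'$, as required.
\end{proof}

\subsection{Lifting}

\begin{definition}
Let $\J_0$ be the class of all open surjections $p\colon T\to Y$ between spaces over $X_0$ with the following properties, for any $\theta$-probe $Z$, any continuous $g\colon Z\to Y$ over $X_0$, and any $\ep>0$:
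\begin{enumerate}
\item[(L1)] There are an $\ep$-refinement $\pi\colon Z'\to Z$ and a continuous $g'\colon Z'\to T$ with $pg'=g\pi$.
\item[(L2)] Let $z\in Z$, and let $O\subseteq T$ be open with $g(z)\in p(O)$.
Then there are a $(\theta-\ep)$-probe $Z'$, a non-expansive map $\pi\colon Z'\to Z$ over $X_0$ with $z\in\pi(Z')$, and a continuous $g'\colon Z'\to O$ with $pg'=g\pi$.
\end{enumerate}
\end{definition}

\begin{prop}
$\J_0$ is a cover system on $X_0$.
\end{prop}

\begin{proof}
For an isomorphism, take $Z'=Z$ in (L1), and an open subset of $Z$ in (L2).

(J1):
Consider the pullback of $p$ along $h\colon Y'\to Y$, and let $g\colon Z\to Y'$.
For (L1), apply (L1) for $p$ to $hg$.
For (L2), choose a point of $O$ over $g(z)$, and a neighborhood $O_1\times_YO_2\subseteq O$ of it, where $O_1\subseteq Y'$ and $O_2\subseteq T$ are open.
Then apply (L2) for $p$ to $O_2$ and the restriction of $hg$ to the probe $g^{-1}(O_1)$.

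(J2):
Finite compositions are the special case in which almost all maps are identities.
Put $Y_\infty=\varprojlim_kY_k$.
For (L1), lift $g$ successively to each $Y_{k+1}$ using an $\ep2^{-k-1}$-refinement, and apply Lemma \ref{lem:limit}.
The lifts are compatible, so they define a continuous map $Z_\infty\to Y_\infty$.

For (L2), we may shrink $O$ and assume that it is the preimage of an open set $O_k\subseteq Y_k$.
For $j<k$, let $O_j$ be the image of $O_k$ in $Y_j$.
This set is open, and we may assume $g(Z)\subseteq O_0$.
Apply (L2) successively to $O_1,\dots,O_k$, each time at a point over $z$ and with loss $\ep/(k+1)$.
This gives a probe which maps into $O_k$ and has a point over $z$.
Finally, apply (L1) for $Y_\infty\to Y_k$ with the same loss.
The resulting probe maps into $O$, and it has a point over $z$ since refinements are surjective.

(J3):
We show that the sum of the $p_k$ is in $\J_0$.
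For (L2), restrict $g$ to the probe $g^{-1}(Y_k)$ which contains $z$.
For (L1), take an $\ep$-refinement of each $g^{-1}(Y_k)$ on which $g$ lifts, and form their disjoint union.
Put $e=\ep$ for points in different summands.
A Cauchy sequence eventually stays in one summand, and $g^{-1}(Y_k)$ is closed in $Z$.
Moreover, being a probe is a local property.
So this union is an $\ep$-refinement of $Z$.
\end{proof}

Put $\E_0=\mathrm{Sh}(X_0,\J_0)$.
We next give a criterion for a witnessed union to be a cover.

\subsection{Flat function}

\begin{definition}
Let $Y$ be a space over $X_0$.
A continuous $\varphi\colon Y\to\R$ is {\em $\ep$-flat} if the following holds for any $\theta$-probe $Z$ and continuous $g\colon Z\to Y$ over $X_0$:
Given $z\in Z$, an obstacle $J$, $0<s<\theta-\ep-|J|$ and $\eta>0$, there are points $z'\not=z$ arbitrarily close to $z$ such that
\[z\preceq_{J,s}z'\quad\mbox{and}\quad|\varphi(gz')-\varphi(gz)|\leq\eta\cdot d(z,z').\]
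\end{definition}

An $\ep$-flat function is $\ep'$-flat for every $\ep'\geq\ep$.

\begin{lemma}\label{lem:flat}
Let $\varphi_n\colon Y\to[0,\infty)$ be continuous for $n\in\om$.
Assume that for any $y\in Y$ and $\ep>0$ there is $n$ such that $\varphi_n(y)>0$ and $\varphi_n$ is $\ep$-flat.
Then the projection $\biguplus_n\{\varphi_n>0\}\to Y$ is in $\J_0$.
\end{lemma}

\begin{proof}
The projection is a surjective local homeomorphism, so it is open, and (L2) holds with an open subset of $Z$ as $Z'$.
For (L1), put $\psi_n=\varphi_n\circ g$ and
\[Z'=\{(z,n):\varphi_n\mbox{ is $\ep$-flat and }\psi_n(z)>0\}.\]
Let $\pi(z,n)=z$ and $g'(z,n)=(gz,n)$, and define
\[e((z,n),(z',n'))=
\begin{cases}
\ep\cdot\min\{1,\,|1/\psi_n(z)-1/\psi_n(z')|\}&\mbox{if }n=n',\\
\ep&\mbox{otherwise.}
\end{cases}\]
By assumption $\pi$ is surjective, and $g'$ is continuous for the metric $d'=d+e$.
Along a Cauchy sequence, $n$ is eventually constant and $1/\psi_n$ is bounded.
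So if its image converges to $z$, then $\psi_n(z)>0$, and the sequence converges to $(z,n)$.

It remains to check condition (2) for a $(\theta-\ep)$-probe.
Let $(z,n)\in Z'$ and $0<s<s'<\theta-\ep-|J|$.
Choose $\eta>0$ with $2\ep\eta/\psi_n(z)^2\leq s'/s-1$.
Take $z'$ as in the definition of $\ep$-flatness for $s'$ and $\eta$, so close to $z$ that $\psi_n(z')\geq\psi_n(z)/2$.
Then $e((z,n),(z',n))\leq(s'/s-1)\,d(z,z')$.
Therefore,
\[s\cdot d'((z,n),(z',n))\leq s'\cdot d(z,z')\leq\mu(z')-\mu(z).\]
Hence $(z,n)\preceq_{J,s}(z',n)$, and $(z',n)$ can be taken arbitrarily close to $(z,n)$.
\end{proof}

We use two kinds of flat functions.
The first kind provides witnesses for pointwise continuity.

\begin{lemma}\label{lem:pointwise}
Let $r\colon Y\to D^\om$ be a continuous map whose values are names, and let $\delta>0$.
Let $o_n(y)$ be the oscillation of $f_y$ on $I_n(r(y))$.
Then the projection $\biguplus_n\{o_n<\delta\}\to Y$ is in $\J_0$.
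\end{lemma}

\begin{proof}
The interval $I_n(r(y))$ is locally constant in $y$, so $\varphi_n=\max\{0,\delta-o_n\}$ is continuous.
We claim that $\varphi_n$ is $2^{2-n}$-flat.
Given $g$, $z$ and $J$, use the definition of a probe with the obstacle $J\cup I_n(r(gz))$.
If the resulting $z'$ is sufficiently close to $z$, then neither the interval nor the function on it has changed, so $\varphi_n(gz')=\varphi_n(gz)$.
Since $f_y$ is continuous, we have $\varphi_n(y)>0$ for all large $n$.
Thus Lemma \ref{lem:flat} applies.
\end{proof}

The second kind consists of functions which are locally determined by discrete data.

\begin{definition}
A continuous $\varphi\colon Y\to\R$ is {\em locally named} if every $y\in Y$ has the following:
a map $p\colon T\to Y$ in $\J_0$ and an open set $O\subseteq T$ with $y\in p(O)$, such that the restriction of $\varphi\circ p$ to $O$ is a composite of continuous maps $O\to N\to\R$, where $N$ has a base of clopen sets.
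\end{definition}

\begin{lemma}\label{lem:named}
A locally named function is $0$-flat.
\end{lemma}

\begin{proof}
Let $g\colon Z\to Y$, $z$, $J$, $0<s<\theta-|J|$ and $\eta>0$ be given.
Choose $\ep>0$ with $s<\theta-\ep-|J|$, and choose $p$ and $O$ for the point $g(z)$.
Take $Z'$, $\pi$ and $g'$ as in (L2), and $z_1\in Z'$ with $\pi z_1=z$.
Let $\rho>0$ be any number so small that the closed ball of radius $\rho$ around $z_1$ is complete.

The function $\varphi g\pi=\varphi pg'$ factors through $N$.
So $z_1$ has a clopen neighborhood $C$ in $Z'$ on which this function differs from $\varphi(gz)$ by at most $\eta s\rho$.
Lemma \ref{lem:ekeland} gives $z_2\in C$ at distance $\rho$ from $z_1$ with $z_1\preceq_{J,s}z_2$.
For $z'=\pi z_2$, we have
\[s\rho\leq\mu(z')-\mu(z)\leq\|f_{z'}-f_z\|\leq d(z,z')\leq\rho.\]
Hence $z'\not=z$ and $z\preceq_{J,s}z'$.
Moreover, $|\varphi(gz')-\varphi(gz)|\leq\eta s\rho\leq\eta\cdot d(z,z')$.
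\end{proof}

\section{Separation}

\subsection{Integrability}

\begin{prop}\label{prop:bri}
$\BRI$ is not valid in $\E_0$.
\end{prop}

\begin{proof}
The restriction map $X_0\to\Q^D$ is a global section $(a_q)_{q\in D}$.
We first check that it is forced to satisfy the hypothesis of Observation \ref{obs:extension} (1).
A section $r$ over $Y$ which is forced to be a name is a name at every point, by Lemma \ref{lem:forcing} (3).
For rational $\delta>0$, the coordinate $n$ of the cover in Lemma \ref{lem:pointwise} is then forced to satisfy $|a_q-a_{q'}|\leq\delta$ for all $q,q'\in D\cap I_n(r)$.
So $X_0$ forces that $(a_q)$ extends to a pointwise continuous function $F$.

Put $h(t)=\max\{-1,\min\{1,t\}\}$, and suppose that $\BRI$ is valid.
Then $h\circ F$ is forced to be Riemann integrable, so
\[X_0\Vdash\exists\gamma\in\Q\,\exists N\geq 1\,\forall n\geq N\;\;\Big|\gamma-\frac{1}{n}\sum_{i<n}h(a_{i/n})\Big|\leq\frac18.\]
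By Lemma \ref{lem:forcing}, there are a cover $T\to X_0$ and a locally constant $\gamma\colon T\to\Q$ such that
\[\Big|\gamma(t)-\int_0^1h\circ f_t\Big|\leq\frac18\qquad\mbox{for all }t\in T.\]

By Example \ref{exa:base} and (L1), there are a $1/4$-refinement $Z\to X_0$ and a continuous $g\colon Z\to T$ over $X_0$.
Here $Z$ is a complete $3/4$-probe, and it has a point $z$ with $f_z=0$.
Apply Lemma \ref{lem:ekeland} with $J=\emptyset$, $s=1/2$ and $\rho=1$ to the clopen set on which $\gamma\circ g$ has the value $\gamma(gz)$.
We obtain $z'$ with $\gamma(gz')=\gamma(gz)$, $\|f_{z'}\|\leq 1$ and $\mu(z')\geq 1/2$.
As $h\circ f_{z'}=f_{z'}$, the number $\gamma(gz)$ is within $1/8$ of both $0$ and $\mu(z')$, which is impossible.
\end{proof}

\subsection{Transfer}

We finally connect the two models.
A bar in $\E_0$ is mapped to the universal bar together with its witnesses, and a witness for the conclusion is carried back along this map.

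\begin{theorem}\label{thm:transfer}
If the witnessed fan principle \eqref{eq:principle} given by $R$ and $S$ is valid in $\E_R$, then it is valid in $\E_0$.
\end{theorem}

\begin{proof}
By Observation \ref{obs:universal} and Lemma \ref{lem:forcing}, there are a tower $(W_\xi)_{\xi\leq\lambda}$ over $X_R$ and a continuous $v\colon W_\lambda\to\om^\om$ such that $S(x_z,v(z))$ is true for all $z\in W_\lambda$.

Now let $Y$ be a space over $X_0$ and $x\colon Y\to\om^\om$ be continuous.
Assume that $Y$ forces the hypothesis of \eqref{eq:principle} in $\E_0$.
Apply this hypothesis over $Y\times 2^\om$ to the second projection.
We obtain a map $T\to Y\times 2^\om$ in $\J_0$ and a continuous $(u,w)\colon T\to 2^{<\om}\times\om^\om$ such that, whenever $t$ lies over $(y,\beta)$,
\[u(t)\prec\beta\quad\mbox{and}\quad R(x(y),u(t),w(t)).\]
Let $c_y$ be the set of all $(u(t),w(t))$ such that $t$ lies over $y$.
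Then $\chi(y)=(x(y),c_y)$ belongs to $X_R$.
The map $\chi\colon Y\to X_R$ is continuous, since the preimage of each $\langle u_0,\sigma\rangle$ is the image of an open set under the open map $T\to Y$.

\begin{claim}
Let $b\colon Y'\to Y$ be a continuous map over $X_0$, and let $\chi'\colon Y'\to W_\xi$ be a continuous map lying over $\chi\circ b$.
Then $\varphi\circ\chi'$ is locally named for every continuous $\varphi\colon W_\xi\to\R$.
\end{claim}

\begin{proof}[Proof of Claim]
Fix $y\in Y'$.
For $\beta\in 2^\om$, let $T_\beta\to Y'$ be the pullback of $T$ along $y'\mapsto(b(y'),\beta)$, and choose $t_\beta\in T_\beta$ over $y$.
Since $u(t_\beta)\prec\beta$, compactness gives $\beta_1,\dots,\beta_m$ such that every element of $2^\om$ extends one of the strings $u^i=u(t_{\beta_i})$.
Let
\[p\colon T_{\beta_1}\times_{Y'}\dots\times_{Y'}T_{\beta_m}\to Y'\]
be the fiber product, which is in $\J_0$ by (J1) and (J2).
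Let $O$ be the open set of all $(t_1,\dots,t_m)$ with $u(t_i)=u^i$ for each $i$.
Then $y\in p(O)$.

For $\bar t=(t_1,\dots,t_m)\in O$, write $\chi'(p(\bar t))=(x,c,\ell)$, and put
\[\zeta(\bar t)=(x,w(t_1),\dots,w(t_m),\ell)\in\om^\om\times(\om^\om)^m\times L^\xi.\]
The map $\zeta$ is continuous, and its image $N$ has a base of clopen sets.
For a point $(x,w^1,\dots,w^m,\ell)$ of $N$, where $\ell=(n_\eta,u_\eta,w_\eta)_{\eta<\xi}$, put
\[c'=\{(u^i,w^i):1\leq i\leq m\}\cup\{(u_\eta,w_\eta):\eta<\xi\}.\]
If this point is $\zeta(\bar t)$, then $c'\subseteq c$, because $c=c_{b(p(\bar t))}$.
By the choice of the $u^i$, we have $(x,c')\in X_R$.
Hence the Discarding Lemma \ref{lem:discard} shows that
\[(x,c',\ell)\in W_\xi\quad\mbox{and}\quad\varphi(x,c',\ell)=\varphi(x,c,\ell).\]
Moreover, the map $N\to W_\xi$ which sends $(x,w^1,\dots,w^m,\ell)$ to $(x,c',\ell)$ is continuous.
Indeed, the condition $(x,c')\in\langle u_0,\sigma\rangle$ is a union of open conditions, one for each listed element of $c'$.
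Therefore, the restriction of $\varphi\chi'p$ to $O$ factors continuously through $N$.
\end{proof}

By recursion on $\xi\leq\lambda$, we construct an inverse system $(Y_\xi)$ of spaces over $X_0$, with all bonding maps in $\J_0$, and continuous maps $\chi_\xi\colon Y_\xi\to W_\xi$ which commute with the projections.
Put $Y_0=Y$ and $\chi_0=\chi$.
At a limit stage, take the inverse limit.
Its projections are in $\J_0$ by (J2), applied along a cofinal $\om$-sequence.

At a successor stage, let $\alpha$ and $(\varphi_n)$ be the data of the step $W_{\xi+1}$, and let $b\colon Y_\xi\to Y$ be the projection.
By the Claim and Lemma \ref{lem:named}, every $\varphi_n\circ\chi_\xi$ is $0$-flat.
So by Lemma \ref{lem:flat}, the projection
\[U=\biguplus_n\{\varphi_n\circ\chi_\xi>0\}\to Y_\xi\]
is in $\J_0$.
Let $Y_{\xi+1}\to U$ be the pullback of $T$ along $(y,n)\mapsto(b(y),\alpha(\chi_\xi(y)))$, and define
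\[\chi_{\xi+1}(y,n,t)=(\chi_\xi(y),n,u(t),w(t)).\]
This point is in $W_{\xi+1}$, since $\varphi_n(\chi_\xi(y))>0$, $u(t)\prec\alpha(\chi_\xi(y))$ and $(u(t),w(t))\in c_{b(y)}$.

In the end, $Y_\lambda\to Y$ is in $\J_0$, and $S(x,v\circ\chi_\lambda)$ is true at every point of $Y_\lambda$.
By Lemma \ref{lem:forcing}, we conclude that $Y\Vdash\exists v\,S(x,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider a principle in $\mathcal{F}$, given by $R$ and $S$.
By Lemma \ref{lem:forcing} (5) and Proposition \ref{prop:uct}, $\E_R$ is a model of $\T+\UCT$, so the principle is valid in $\E_R$.
By Theorem \ref{thm:transfer}, it is valid in $\E_0$.
Thus $\E_0$ is a model of $\T+\mathcal{F}$.
By Proposition \ref{prop:bri} and soundness, $\T+\mathcal{F}$ does not prove $\BRI$.

For the second assertion, suppose that $\Phi$ is equivalent over $\T$ to a set $\mathcal{G}$ of witnessed fan principles.
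As $\UCT$ implies $\Phi$, we have $\mathcal{G}\subseteq\mathcal{F}$.
Then $\T+\mathcal{F}$ proves $\Phi$, and hence $\BRI$, a contradiction.
\end{proof}

\begin{remark}
The finite choice $\beta_1,\dots,\beta_m$ in the Claim is the point at which a single bar is needed.
For a sequence of bars, the open set $O$ would have to satisfy infinitely many conditions.
Proposition \ref{prop:sequence} shows that this obstruction is genuine.
\end{remark}

In summary, the witnesses for a single bar do not contain enough information to characterize uniform continuity or integrability, however complicated each witness may be.
Our argument does not cover arithmetical formulas in which implications between non-negative formulas occur, as these need not be witnessed.

\begin{question}
Does Theorem \ref{thm:main} remain true if the bars may be defined by arbitrary formulas of intuitionistic arithmetic with a function parameter?
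\end{question}

\end{document}
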